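# A bilinear identity for commutators, and Cartan projections of fiber products

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a representation $\rho:H\times H\to \mathrm{GL}_d(k)$ over a local field, Tsouvalas bounded the Cartan projection of $\rho(1,[w_1,\dots,w_r])$ in terms of those of the $\rho(w_i,w_i)$, provided $r\ge d+1$. We give a half-page proof by elementary linear algebra, valid for all $r\ge2$. It rests on the observation that $\rho(1,[g,h])$ depends bilinearly on the operators of conjugation by $\rho(g,g)$ and by $\rho(h,h)$. We also give a short proof of his non-embedding theorems for fiber products, with the optimal exponent and for all non-hyperbolic finitely presented quotients.

## 1. Introduction

Let $k$ be a local field. The Cartan projection of $X\in\mathrm{GL}_d(k)$ is $\mu(X)=(\log\sigma_1(X),\dots,\log\sigma_d(X))$, where $\sigma_1\ge\dots\ge\sigma_d$ are the singular values. Its Euclidean norm is $\|\mu(X)\|_2$. We write $[g,h]=g^{-1}h^{-1}gh$ and $[w_1,\dots,w_r]=[[w_1,\dots,w_{r-1}],w_r]$, with $[w_1]=w_1$.

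**Theorem 1.** *Let $H$ be a group and $\rho:H\times H\to\mathrm{GL}_d(k)$ a representation. There is $C>1$, depending only on $\rho$, such that for all $r\ge2$ and all $w_1,\dots,w_r\in H$,*
$$\big\|\mu\big(\rho(1,[w_1,\dots,w_r])\big)\big\|_2\le 2^rC\Big(1+\sum_{i=1}^r\big\|\mu(\rho(w_i,w_i))\big\|_2\Big).$$

For a normal subgroup $N$ of a group $\Gamma$, the fiber product is
$$P=\Gamma\times_N\Gamma=\{(\gamma,\gamma w):\gamma\in\Gamma,\ w\in N\}.$$
Word length in a finitely generated group $G$ is denoted $|\cdot|_G$.

**Corollary 2.** *Let $\Gamma$ be finitely generated and $\rho:P\to\mathrm{GL}_d(k)$ a representation. There is $C>1$ such that for all $r\ge2$, $\gamma\in\Gamma$ and $w_1,\dots,w_r\in N$,*
$$\big\|\mu\big(\rho(\gamma,\gamma[w_1,\dots,w_r])\big)\big\|_2\le C|\gamma|_\Gamma+2^rC\sum_{i=1}^r|w_i|_\Gamma .$$

A representation $\rho$ of a finitely generated group $G$ is a *quasi-isometric embedding* if $\|\mu(\rho(g))\|_2\ge C^{-1}|g|_G-C$ for some $C>0$ and all $g\in G$. The matching upper bound is automatic.

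**Theorem 3.** *Let $\Gamma$ be hyperbolic, and suppose that $Q=\Gamma/N$ is finitely presented and not hyperbolic. Then the finitely generated group $P$ contains a sequence $(p_n)$ with $|p_n|_P\to\infty$ and the following property. For every local field $k$, every $d$ and every representation $\rho:P\to\mathrm{GL}_d(k)$, there is $C_\rho$ such that*
$$\|\mu(\rho(p_n))\|_2\le C_\rho\,|p_n|_P^{1/2}\quad\text{for all }n.$$
*In particular, no linear representation of $P$ over a local field is a quasi-isometric embedding.*

### Previous results

For $r\ge d+1$, Theorem 1 and Corollary 2 are the main theorem of Tsouvalas and its corollary [T, Theorem 1.1, Corollary 1.2]. His proof first treats semisimple representations, using proximal elements and a theorem of Abels–Margulis–Soifer and Benoist. It then puts a general representation in block triangular form over a field extension and inducts on the number of blocks. This step has four cases and uses Burnside's theorem, the Skolem–Noether theorem and a Goursat-type lemma. I know of no other proof. The later paper [LTs] quotes the estimate with the same restriction $r\ge d+1$.

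The conclusion of Theorem 3 was known with exponent $1-\frac1{2d+3}$, and with a sequence depending on $d$, in the following cases.

* The quotient is $Q=\langle x_1,\dots,x_m\mid\mathcal A\rangle$, where $\mathcal A\subset[F_m,F_m]$ is finite and contains the commutator of two distinct generators, and $\Gamma$ is either $F_m$ or given by the Rips construction [T, Theorems 1.3 and 1.4].
* The quotient is $Q=\mathbb Z^m$ with $m\ge2$, and $N$ is finitely generated (Llosa Isenrich–Tsouvalas [LTs, Theorem 2.6]).

These proofs use basic commutators and quantitative commutator collection in free nilpotent groups. Tsouvalas also proves non-embedding for variants with higher basic commutators [T, §6], and for non-hyperbolic finitely presented $Q$ with $H_2(Q,\mathbb Z)=0$ and no nontrivial finite quotients [T, §8].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses only the choice of a basis and the boundedness of linear functionals in finite dimension. It needs no structure theory of representations and no case distinctions, and it lowers the threshold from $r\ge d+1$ to $r\ge2$.

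With $r=2$ available, a winding number argument replaces commutator collection in the applications (Section 3). This gives the exponent $1/2$, a single sequence for all $d$, and the generality of Theorem 3. Section 4 shows that these results are sharp.

## 2. Proof of the main theorem

Give $k^d$ the Euclidean or Hermitian norm if $k$ is Archimedean, and the maximum norm otherwise. Give $M_d(k)$ the operator norm. Then $\sigma_1(X)=\|X\|$ and $\sigma_d(X)=\|X^{-1}\|^{-1}$. So
$$\ell(X):=\log\max\{\|X\|,\|X^{-1}\|\}$$
is the maximum norm of the vector $\mu(X)$, and
$$\ell(X)\le\|\mu(X)\|_2\le\sqrt d\,\ell(X),\qquad \ell(X^{-1})=\ell(X),\qquad \ell(XY)\le\ell(X)+\ell(Y).\tag{1}$$

**Proof of Theorem 1.** Put
$$b(g)=\rho(1,g),\qquad D(g)=\rho(g,g),\qquad c(g,h)=\rho(1,[g,h]).$$
Let $T_g$ be the linear operator $X\mapsto D(g)^{-1}XD(g)$ on $M_d(k)$. Since $T_g(b(h))=b(g^{-1}hg)$, we can write the commutator in two ways:
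$$c(g,h)=T_g\big(b(h^{-1})\big)\,b(h)=b(g^{-1})\,T_h\big(b(g)\big).\tag{2}$$

The operators $T_g$ span a finite-dimensional vector space. Choose a basis $T_{t_1},\dots,T_{t_s}$ from among them, and write $T_g=\sum_i\lambda_i(g)T_{t_i}$. The first expression in (2) is linear in $T_g$, and the second is linear in $T_h$. Using first one and then the other gives
$$c(g,h)=\sum_i\lambda_i(g)\,c(t_i,h)=\sum_{i,j}\lambda_i(g)\,\lambda_j(h)\,c(t_i,t_j).\tag{3}$$

Coordinate functionals on a finite-dimensional normed space over $k$ are bounded. Hence $|\lambda_i(g)|$ is at most a constant times $\|T_g\|\le\|D(g)\|\,\|D(g)^{-1}\|$. The $c(t_i,t_j)$ are finitely many fixed matrices, so (3) gives a constant $K\ge1$, depending only on $\rho$, with
$$\|c(g,h)\|\le K\,\|D(g)\|\,\|D(g)^{-1}\|\,\|D(h)\|\,\|D(h)^{-1}\|.$$
The same bound holds for $c(g,h)^{-1}=c(h,g)$. Writing $L(g)=\ell(D(g))$, we obtain
$$\ell(c(g,h))\le\log K+2L(g)+2L(h).\tag{4}$$

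By (1), $L([g,h])\le2L(g)+2L(h)$. By induction, $L([w_1,\dots,w_{r-1}])\le2^{r-2}\sum_{i<r}L(w_i)$. Taking $g=[w_1,\dots,w_{r-1}]$ and $h=w_r$ in (4) therefore gives
$$\ell\big(\rho(1,[w_1,\dots,w_r])\big)\le\log K+2^{r-1}\sum_{i=1}^rL(w_i).\tag{5}$$
By (1), the theorem holds with $C=\sqrt d\,(2+\log K)$. ∎

The second expression in (2) already appears in [T, proof of Lemma 3.4], where it serves to pass from $r$ to $r+1$. The new step is to use both expressions together. Expanding in one variable at a time, as in (3), is a folklore device, familiar from the proof that separately polynomial functions of bounded degree are polynomial.

**Proof of Corollary 2.** By subadditivity, $\ell(\rho(\gamma,\gamma))\le a|\gamma|_\Gamma$ for some constant $a$ and all $\gamma\in\Gamma$. Put $w=[w_1,\dots,w_r]$, write $(\gamma,\gamma w)=(\gamma,\gamma)(1,w)$, and apply (5) to the restriction of $\rho$ to $N\times N\le P$. This gives
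$$\ell(\rho(\gamma,\gamma w))\le a|\gamma|_\Gamma+\log K+2^{r-1}a\sum_i|w_i|_\Gamma .$$
If some $w_i\ne1$, then $\log K\le(\log K)\sum_i|w_i|_\Gamma$. Otherwise $w=1$ and the first term alone is an upper bound. Now use (1). ∎

## 3. Proof of Theorem 3

As in [T], we look for commutators of short elements of $N$ that are long in $P$.

The statement does not depend on the choice of word metrics. Choose finite presentations $\Gamma=\langle S\mid R_0\rangle$ and $Q=\langle S\mid R\rangle$ with $R_0\subset R$, compatible with the quotient map. Let $M\ge1$ bound the lengths of the words in $R$. Let $F$ be the free group on $S$, with word length $|\cdot|$. Write $w\mapsto\bar w$ for the map $F\to\Gamma$, and put $W=\ker(F\to Q)$.

The group $P$ is generated by the elements $(\bar x,\bar x)$ for $x\in S$ and $(1,\bar\omega)$ for $\omega\in R$. We use this generating set. For $w\in W$, let $\operatorname{Area}(w)$ be the least number of conjugates of elements of $R^{\pm1}$ whose product in $F$ is $w$.

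The first lemma is standard; compare [OS], [LTe] and [T, Proposition A.1].

**Lemma 4.** *There is $E>0$ such that $\operatorname{Area}(w)\le E\big(|(1,\bar w)|_P+|w|\big)$ for all $w\in W$.*

*Proof.* Let $m=|(1,\bar w)|_P$. Lift a shortest expression for $(1,\bar w)$, letter by letter, to a pair of words $(y,z)$. Then $|y|\le m$ and $|z|\le Mm$. The word $z$ is obtained from $y$ by inserting at most $m$ elements of $R^{\pm1}$, so $\operatorname{Area}(y^{-1}z)\le m$.

The words $y$ and $z^{-1}w$ are trivial in $\Gamma$. Hyperbolic groups satisfy a linear isoperimetric inequality [BH, III.Γ.2], so the areas of these two words are at most a constant times their lengths. Finally, $w=y\cdot(y^{-1}z)\cdot(z^{-1}w)$. ∎

Let $Y$ be the Cayley graph of $Q$ with respect to $S$, so that $W=\pi_1(Y,1)$. Given a map $\Phi:Q\to\mathbb R^2$, extend it affinely over the edges of $Y$. The image $\Phi(Y)$ is a countable union of segments, so it has measure zero. For $\xi\notin\Phi(Y)$, let $\operatorname{wind}_\xi:W\to\mathbb Z$ be the homomorphism sending a loop to the winding number of its image about $\xi$.

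The next lemma rests on the classical fact behind Pochhammer's contour: loops around two different punctures in the plane do not commute.

**Lemma 5.** *Let $\Phi:Q\to\mathbb R^2$ be $\beta$-Lipschitz, let $u,v\in W$, and let $U,V\subset\mathbb R^2$ each have measure at least $\alpha$. Suppose that the pair $(\operatorname{wind}_\xi u,\operatorname{wind}_\xi v)$ equals $(\pm1,0)$ for $\xi\in U\setminus\Phi(Y)$, and equals $(0,\pm1)$ for $\xi\in V\setminus\Phi(Y)$. Then*
$$\operatorname{Area}([u,v])\ge\alpha/(\beta M)^2 .$$

*Proof.* Write $[u,v]=\prod_{i=1}^Az_i\omega_iz_i^{-1}$ with $z_i\in F$ and $\omega_i\in R^{\pm1}$. The loop labelled $\omega_i$ at the endpoint of the path $z_i$ has an image of length at most $\beta M$. This image lies in a closed disc $B_i$ of radius $\beta M/2$, whose measure is less than $(\beta M)^2$.

Suppose that $A(\beta M)^2<\alpha$. Then there are points $\xi\in U$ and $\eta\in V$ outside $\Phi(Y)\cup\bigcup_iB_i$. They are distinct, because their winding numbers differ. The induced homomorphism
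$$\Phi_*:W\to\pi_1\big(\mathbb R^2\setminus\{\xi,\eta\},\Phi(1)\big)$$
kills each $z_i\omega_iz_i^{-1}$, since $B_i$ misses both punctures.

So $\Phi_*u$ and $\Phi_*v$ are commuting elements of a free group, and hence are powers of a single element. But their images in $\mathbb Z^2$, under the winding numbers about $\xi$ and $\eta$, are $(\pm1,0)$ and $(0,\pm1)$. These are linearly independent, a contradiction. ∎

**Proof of Theorem 3.** It suffices to find $\varepsilon>0$ and, for infinitely many $n$, elements $u_n,v_n\in W$ with
$$|u_n|,\ |v_n|\le5n,\qquad \operatorname{Area}([u_n,v_n])\ge\varepsilon n^2.\tag{6}$$
Indeed, put $p_n=(1,[\bar u_n,\bar v_n])$. Lemma 4 gives
$$|p_n|_P\ge\frac{\varepsilon n^2}{E}-20n\ge\frac{\varepsilon n^2}{2E}$$
for large $n$. Corollary 2 with $r=2$ gives $\|\mu(\rho(p_n))\|_2\le 40Cn$. The theorem follows after discarding finitely many terms and reindexing.

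We first prove (6) in a special case, which already covers [T, Theorems 1.3 and 1.4] and [LTs, Theorem 2.6].

*The case of a $\mathbb Z^2$ retract.* Suppose that a homomorphism $\Phi:Q\to\mathbb Z^2\subset\mathbb R^2$ sends two commuting elements of $Q$ to the standard basis. In the theorems just cited, these elements are two of the given generators, and $\Phi$ kills the other generators.

Choose $S$ to contain letters $x,y$ representing the two elements, and set
$$u_n=x^ny^nx^{-n}y^{-n},\qquad v_n=x^{-n}y^{-n}x^ny^n.$$
Their images under $\Phi$ go once around the squares $[0,n]^2$ and $[-n,0]^2$ respectively. The homomorphism $\Phi$ is Lipschitz, so Lemma 5 with $\alpha=n^2$ gives (6).

*The general case.* We use the following result of Hume and Mackay [HM, Proposition 5.1]: a connected graph $Y$ that is not hyperbolic contains arbitrarily long cycles $Z$ such that
$$\operatorname{dist}_Z(z,z')\le18\operatorname{dist}_Y(z,z')\quad\text{for all }z,z'\in Z.$$
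Here $\operatorname{dist}_Z$ is distance along the cycle.

Take such a cycle of length $n\ge4$ in the Cayley graph, translate it so that it passes through $1$, and let $u_n$ be its label. Since $Q$ is infinite, there is a word $t$ of length $2n$ whose image $\tau\in Q$ has distance $2n$ from $1$. Put $v_n=tu_nt^{-1}$. The cycles $Z$ and $\tau Z$ lie within $n/2$ of $1$ and $\tau$ respectively, so they are at distance at least $n$ from each other.

Choose two disjoint solid regular $n$-gons $U,V\subset\mathbb R^2$ with unit sides, whose union has diameter at most $2n$. Each has measure $\frac n4\cot\frac\pi n\ge n^2/16$. Send the vertices of $Z$, in cyclic order, to the vertices of $U$, and likewise those of $\tau Z$ to the vertices of $V$. This map is $18$-Lipschitz for $\operatorname{dist}_Y$.

Extend each coordinate $f$ of this map to all of $Q$ by McShane's formula [M]:
$$q\mapsto\min_z\big(f(z)+18\operatorname{dist}_Y(q,z)\big),$$
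where $z$ runs over the vertices of $Z\cup\tau Z$. The resulting map $\Phi:Q\to\mathbb R^2$ is $18\sqrt2$-Lipschitz.

The image of $u_n$ goes once around $U$. The image of $v_n$ follows a path, goes once around $V$, and returns along the same path. Lemma 5 now gives (6), with $\varepsilon$ independent of $n$. ∎

## 4. Sharpness

The range $r\ge2$ in Theorem 1 cannot be enlarged. The representation $\rho(m,n)=2^{n-m}$ of $\mathbb Z\times\mathbb Z$ in $\mathrm{GL}_1(\mathbb R)$ is trivial on the diagonal and unbounded on the second factor.

For Theorem 3 we have the following complement.

**Corollary 6.** *Let $\Gamma$ be a hyperbolic group with a linear representation over a local field that is a quasi-isometric embedding, for example a finitely generated free group. Let $Q=\Gamma/N$ be finitely presented.*

1. *The group $P$ has a linear representation over a local field that is a quasi-isometric embedding if and only if $Q$ is hyperbolic.*
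2. *If $Q$ has quadratic Dehn function, for example if $Q=\mathbb Z^2$, then the exponent $1/2$ in Theorem 3 cannot be lowered.*

*Proof.* The "only if" in part 1 is Theorem 3. For the rest, let $F$ and $W$ be as in Section 3. Olshanskii and Sapir showed that the distortion of $F\times_WF$ in $F\times F$ is equivalent to the Dehn function of $Q=F/W$ [OS, Theorem 2 and its proof].

Suppose that this Dehn function is $O(n^e)$, with $e\in\{1,2\}$. Lifting both coordinates of $p\in P$ to shortest words gives an element of $F\times_WF$. Applying the distortion bound and projecting back to $P$ gives $|p|_P\le C|p|_{\Gamma\times\Gamma}^{\,e}$.

If $\psi$ is a quasi-isometric embedding of $\Gamma$, then $\rho(\gamma,\gamma')=\psi(\gamma)\oplus\psi(\gamma')$ is one of $\Gamma\times\Gamma$. Hence, for some $C'>0$,
$$\|\mu(\rho(p))\|_2\ge \frac{1}{C'}\,|p|_P^{1/e}-C'\quad\text{for all }p\in P.$$
If $Q$ is hyperbolic we may take $e=1$, which completes part 1. Taking $e=2$ proves part 2. ∎
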